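\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newcommand{\mh}{\mathfrak h}
\newcommand{\mt}{\mathfrak t}
\newcommand{\md}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\newcommand{\Ima}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the rigidity criterion for moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moment problems, indeterminacy, index of determinacy}
\subjclass[2020]{44A60, 30E05}

\begin{abstract}
Dyachenko proved that a Hamburger or Stieltjes moment sequence is indeterminate exactly when it
withstands all small changes of finitely many entries, and that it suffices to test one entry
other than the zeroth. We give a short proof of both implications, in a slightly stronger form.
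From the theory of moments it uses only the existence theorems and the Stieltjes inversion
formula. Dyachenko's description of sequences with a finite index of determinacy follows as well.
\end{abstract}

\maketitle

\section{Brief introduction}

The entries of a moment sequence are tied together by infinitely many inequalities, so it may be
impossible to move one of them while the others stay fixed. Dyachenko~\cite{Dyachenko} found that
the freedom to do so is governed by determinacy: \emph{an indeterminate sequence admits all small
changes of finitely many entries, whereas a determinate one never admits all small changes of an
entry~$c_m$ with~$m>0$.} His proof of the first half uses the Nevanlinna parameterization,
N-extremal measures and an induction on the number of entries. His proof of the second half uses
the index of determinacy, Sylvester's and Hadamard's theorems on determinants, a compactness
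argument and Hamburger's criterion of determinacy.

The aim of this note is to prove both halves directly. For the first, two representing measures
give a bound on the coefficients of an arbitrary polynomial. For the second, one application of
the Cauchy--Schwarz inequality shows that more mass can be put at the origin. Neither argument
needs orthogonal polynomials, determinants or any criterion of determinacy, and each covers the
Hamburger and Stieltjes cases together. The two proofs occupy Sections~\ref{sec:stable}
and~\ref{sec:converse} and are independent of each other. The last section deduces from them the
result of~\cite{Dyachenko} on sequences of finite index.

Several ingredients have a history. The $L^2$ counterpart of our coefficient bound is due to Berg,
Chen and Ismail~\cite{BCI}, and it too implies the first half of the criterion. They derive it from
the locally uniform convergence of the series of squared orthonormal polynomials; our proof does
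not rely on that theorem. The two devices we use instead, the Cauchy transform of a measure
annihilating the polynomials and the reflection of zeros, are familiar from weighted approximation,
see e.g.~\cite[Ch.~VI]{Koosis}. The link between bounds for~$p(0)$ and masses at the origin is
classical~\cite[Ch.~2]{Akhiezer} and underlies Hamburger's criterion~\cite{Hamburger}. For a
related geometric view of indeterminacy see~\cite{MerkesWetzel}, and for perturbations of the first
moment see~\cite{EHZ}.

\section{Definitions and basic facts}

Put~$K=\R$ in the Hamburger case and~$K=[0,\infty)$ in the Stieltjes case. A real
sequence~$\mh=(c_k)_{k=0}^\infty$ is a \emph{moment sequence} if some positive measure~$\mu$ on~$K$
\emph{represents} it, that is, $c_k=\int x^k\,d\mu$ for all~$k$. It is \emph{determinate} if there
is only one such measure on~$K$, and \emph{indeterminate} otherwise. Unless a type is named, $K$ is
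either of the two sets and stays fixed throughout a statement. For any real sequence~$\mh$ and any
polynomial~$q(x)=\sum q_kx^k$ we write
\[
    L_\mh(q)=\sum_k c_kq_k,\qquad \|q\|=\sum_k|q_k| .
\]
The unit mass at the origin is denoted by~$\delta_0$. We take two classical results for granted.

\begin{itemize}
\item[(A)] \emph{Existence} \cite[Thms.~3.8 and~3.12]{Schmuedgen}. A real sequence~$\mh$ is a
Hamburger moment sequence if and only if~$L_\mh(p^2)\ge0$ for all real polynomials~$p$. It is a
Stieltjes moment sequence if and only if, in addition, $L_\mh(xp^2)\ge0$ for all such~$p$.
\item[(B)] \emph{Inversion} \cite[pp.~123--126]{Akhiezer}. If~$\sigma$ is a nonzero finite real
signed measure on~$\R$, then the analytic function~$\int(x-z)^{-1}d\sigma(x)$ is not identically
zero for~$\Ima z>0$.
\end{itemize}

If~$\mu_1\ne\mu_2$ represent~$\mh$ and~$\nu$ represents~$\mt$, then for~$0<\eta\le1$ the two
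measures~$\eta\mu_j+(1-\eta)\nu$ are distinct and have equal moments. Thus,
\begin{equation}\label{eq:convex}
    \mh\text{ is indeterminate}\quad\Longrightarrow\quad
    \eta\mh+(1-\eta)\mt\text{ is indeterminate}.
\end{equation}

The remaining notions are needed only in Sections~\ref{sec:index} and~\ref{sec:index-proof}.
Given an integer~$n\ge0$, put~$N=2n$ in the Hamburger case and~$N=n$ in the Stieltjes case. The
\emph{tail}~$\mh^{(N)}=(c_N,c_{N+1},\dots)$ is represented by~$x^N\mu$. Two measures
with~$x^N\mu_1=x^N\mu_2$ differ by a multiple of~$\delta_0$, so they coincide if their total masses
agree. Hence the tails of an indeterminate sequence are indeterminate. The \emph{index of
determinacy} of a determinate sequence~\cite{BergDuran,BergThill} is the supremum of those~$n$ for
which~$\mh^{(N)}$ is determinate.

\section{Rigid and nonrigid sequences}\label{sec:index}

The next two theorems are Theorems~4 and~6 of~\cite{Dyachenko} together with their Stieltjes
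versions. In both,~$n\ge1$ and~$N$ is as above. The first is immediate, and we repeat the argument
of~\cite{Dyachenko}.

\begin{theorem}\label{th:rigid}
Let~$\mh$ be a determinate moment sequence of index at least~$n$. A moment sequence with the same
tail~$\mh^{(N)}$ can differ from~$\mh$ only in the zeroth entry.
\end{theorem}

\begin{proof}
Let~$\mu$ and~$\nu$ represent the two sequences. The tail is determinate, so~$x^N\mu=x^N\nu$,
and~$\mu-\nu$ is a multiple of~$\delta_0$.
\end{proof}

\begin{theorem}\label{th:nonrigid}
Let a moment sequence~$\mh$ be indeterminate, or determinate of index less than~$n$.%
\footnote{The inequality is printed as non-strict in~\cite[Corollary~7]{Dyachenko}. It has to be
strict, because an indeterminate sequence cannot have a determinate tail.}
There is~$\varepsilon>0$ such that
\[
    (c_0^*,\dots,c_{N-1}^*,c_N^*,c_{N+1},c_{N+2},\dots)
\]
is an indeterminate moment sequence whenever~$|c_N^*-c_N|\le\varepsilon$ and~$c_k^*>b_k$ for all
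even~$k<N$ in the Hamburger case, or for all~$k<N$ in the Stieltjes case. Each threshold~$b_k>0$
depends only on~$\mh^{(N)}$ and~$c_{k+1}^*,\dots,c_{N-1}^*$. In the Hamburger case, the
entries~$c_k^*$ with odd~$k<N$ are arbitrary.
\end{theorem}

The proof is in Section~\ref{sec:index-proof}.

\section{The criterion for small perturbations}

The main result of~\cite{Dyachenko}, stated there as Theorems~10 and~11, is contained in the
following pair of theorems.

\begin{theorem}\label{th:stable}
For every indeterminate moment sequence~$\mh$ there is~$\varepsilon>0$ such that~$\mh+\md$ is an
indeterminate moment sequence whenever~$\md=(d_k)_{k=0}^\infty$ is real
and~$\sup_k|d_k|\le\varepsilon$.
\end{theorem}

\begin{theorem}\label{th:converse}
Let~$\md=(d_0,\dots,d_m,0,0,\dots)$, where~$m>0$ and~$d_m\ne0$. If both~$\mh+\md$ and~$\mh-\md$
are moment sequences, then~$\mh$ is an indeterminate moment sequence.
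\end{theorem}

To recover the statements of~\cite{Dyachenko}, let~$\md$ have finitely many nonzero entries in
Theorem~\ref{th:stable}, and take~$d_0=\dots=d_{m-1}=0$ in Theorem~\ref{th:converse}. The
restriction~$m>0$ is necessary: the determinate sequence~$(1,0,0,\dots)$ admits all small changes
of its zeroth entry.

\section{Proof of Theorem~\ref{th:stable}}\label{sec:stable}

\begin{lemma}\label{lm:bound}
An indeterminate moment sequence has a representing measure~$\mu$ on~$K$ such that, for some
constant~$C>0$ and all polynomials~$q$,
\[
    \|q\|\le C\int|q|\,d\mu .
\]
\end{lemma}

\begin{proof}
Take representing measures~$\mu_1\ne\mu_2$ and put~$\mu=\frac12(\mu_1+\mu_2)$
and~$\sigma=\mu_1-\mu_2$. For any complex polynomial~$u$, the quotient~$(u(x)-u(z))/(x-z)$ is a
polynomial in~$x$, so its integral against~$\sigma$ vanishes. In other words, for~$\Ima z>0$,
\[
    F(z)\,u(z)=\int\frac{u(x)}{x-z}\,d\sigma(x),
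    \qquad\text{where}\quad F(z)=\int\frac{d\sigma(x)}{x-z}.
\]
By~(B), $F$ has at most countably many zeros. Each of them lies on at most two of the
circles~$\Gamma_r=\{z:|z-2ri|=r\}$, since this equation is quadratic in~$r$. We can therefore
fix~$r\ge2$ with~$M=\max_{\Gamma_r}|1/F|<\infty$. As~$|\sigma|\le2\mu$ and~$\Ima z\ge2$
on~$\Gamma_r$, we get
\begin{equation}\label{eq:circle}
    |u(z)|\le M\int|u|\,d\mu\qquad\text{for } z\in\Gamma_r .
\end{equation}

Now factor~$q$ and reflect its zeros into the closed lower half-plane:
\[
    q(z)=a\prod_j(z-\alpha_j-i\beta_j),\qquad u(z)=a\prod_j(z-\alpha_j+i|\beta_j|),
    \qquad \alpha_j,\beta_j\in\R .
\]
Then~$|u|=|q|$ on~$\R$. For~$|z|=r$ we have
$|\Ima z-\beta_j|\le r+|\beta_j|\le\Ima z+2r+|\beta_j|$. Comparing the products factor by factor
and using~\eqref{eq:circle}, we find
\[
    |q(z)|\le|u(z+2ri)|\le M\int|q|\,d\mu\qquad\text{for }|z|=r .
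\]
Cauchy's estimates give~$|q_k|\le Mr^{-k}\int|q|\,d\mu$. Summing over~$k$ proves the lemma
with~$C=2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Put~$\varepsilon=1/(2C)$. If~$q\ge0$ on~$K$, then the lemma reads~$\|q\|\le CL_\mh(q)$, and so
\[
    L_{\mh+2\md}(q)\ge L_\mh(q)-2\varepsilon\|q\|\ge0 .
\]
By~(A), $\mh+2\md$ is a moment sequence. Hence~$\mh+\md=\frac12\mh+\frac12(\mh+2\md)$ is an
indeterminate moment sequence by~\eqref{eq:convex}.
\end{proof}

\section{Proof of Theorem~\ref{th:converse}}\label{sec:converse}

Let~$\mu_\pm$ represent~$\mh\pm\md$. Then~$\mu=\frac12(\mu_++\mu_-)$ represents~$\mh$.
Write~$\mu=\mu'+w\delta_0$, where~$\mu'$ has no mass at the origin. For every real polynomial~$p$
we have~$L_\md(x^mp)=d_mp(0)$, whence
\[
    |d_mp(0)|=\frac12\left|\int x^mp\,d\mu_+-\int x^mp\,d\mu_-\right|
    \le\int|x^mp|\,d\mu=\int|x^mp|\,d\mu' .
\]
The last equality holds because~$m>0$. By the Cauchy--Schwarz inequality,
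\[
    d_m^2\,p(0)^2\le c_{2m}\int p^2\,d\mu' .
\]
The choice~$p=1$ shows that~$c_{2m}>0$. With~$a=d_m^2/c_{2m}>0$, the functional
\[
    \Lambda(q)=\int q\,d\mu'-a\,q(0)
\]
therefore satisfies~$\Lambda(p^2)\ge0$. In the Stieltjes case we also
have~$\Lambda(xp^2)=\int xp^2\,d\mu'\ge0$. By~(A), there is a positive measure~$\nu$ on~$K$
with~$\Lambda(q)=\int q\,d\nu$ for all polynomials~$q$. The measure~$\nu+(a+w)\delta_0$ then
represents~$\mh$, and its mass at the origin exceeds~$w=\mu(\{0\})$. So~$\mh$ is
indeterminate.\qed

\section{Proof of Theorem~\ref{th:nonrigid}}\label{sec:index-proof}

We need to extend an indeterminate sequence backwards. This problem was studied by
Hamburger~\cite{Hamburger} and Wright~\cite{Wright}, and the exact region of admissible values is
given in~\cite[Lemma~12]{Dyachenko}. A qualitative version is enough here.

\begin{lemma}\label{lm:back}
Suppose that either
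\begin{itemize}
\item[(i)] $(c_2,c_3,\dots)$ is an indeterminate Hamburger moment sequence and~$c_1\in\R$, or
\item[(ii)] $(c_1,c_2,\dots)$ is an indeterminate Stieltjes moment sequence.
\end{itemize}
Then~$\mh=(c_0,c_1,c_2,\dots)$ is an indeterminate moment sequence of the respective type for all
sufficiently large~$c_0$.
\end{lemma}

\begin{proof}
In both cases~$(c_2,c_3,\dots)$ is an indeterminate Hamburger sequence. Let~$\mu$ and~$C$ be given
for it by Lemma~\ref{lm:bound}. Writing a real polynomial as~$p=a+xq$, we have
\[
    L_\mh(p^2)=c_0a^2+2aL_\mh(xq)+\int q^2\,d\mu,\qquad
    L_\mh(xq)=c_1q(0)+\int\frac{q(x)-q(0)}{x}\,d\mu .
\]
The modulus of the last integrand is at most~$\|q\|$ for~$|x|\le1$, and at most~$\|q\|+|q(x)|$
for~$|x|>1$. Thus, with~$A=1+C(|c_1|+c_2)$,
\[
    |L_\mh(xq)|\le A\int|q|\,d\mu\le A\Big(c_2\int q^2\,d\mu\Big)^{1/2},
\]
and consequently~$L_\mh(p^2)\ge0$ as soon as~$c_0\ge A^2c_2$.

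This holds for any real value of~$c_1$. So, given~$\gamma>0$, both
sequences~$(c_0,c_1\pm\gamma,c_2,\dots)$ are Hamburger moment sequences for all large~$c_0$. In
case~(i) take~$\gamma=1$. In case~(ii) use Theorem~\ref{th:stable} to choose~$\gamma$ so
that~$(c_1\pm\gamma,c_2,\dots)$ are moment sequences; then~$(c_0,c_1\pm\gamma,c_2,\dots)$ are
Stieltjes moment sequences by~(A). In either case, Theorem~\ref{th:converse} with~$m=1$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonrigid}]
The tail~$\mh^{(N)}$ is indeterminate. By Theorem~\ref{th:stable}, so are the two
sequences~$(c_N\pm\varepsilon,c_{N+1},\dots)$ for some~$\varepsilon>0$. Prefix both with the same
entries~$c_{N-1}^*,\dots,c_0^*$ by applying Lemma~\ref{lm:back} $n$ times, taking for~$b_k$ the
larger of the two thresholds at each step. This gives two indeterminate moment sequences. The
sequence in the theorem is a convex combination of them, so~\eqref{eq:convex} applies.
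\end{proof}

\end{document}
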